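\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mP}{\mathcal{P}^\star}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\intset}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\supp}{supp}

\title{Short Proofs of NP-hardness, Tractability, and Absence of\\ Spurious Valleys for Matrix Factorization With Fixed Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fixed support matrix factorization asks for the best approximation of an $m\times n$ matrix by a product of two factors whose nonzero entries are confined to given positions. Le, Riccietti and Gribonval proved that this problem is NP-hard, and found a family of supports on which it is tractable and has no spurious local valley. We give short, self-contained proofs of these three theorems at full strength. First, for the identity matrix and supports read off a graph, the optimal value is the number of vertices minus the independence number. This also gives hardness at accuracy $(mn)^{1-\delta}$ for every $\delta>0$. Then, on the tractable family, one linear correction turns the loss into a sum of independent terms, each of which has an explicit descent path to its minimum.
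\end{abstract}

\section{Introduction}

Writing a matrix as a product of sparse factors is a standard way to store it cheaply and apply it quickly. For fast transforms, hierarchical matrices and sparse linear networks, the admissible positions of the nonzero entries are often known beforehand. With two factors, the remaining task is \emph{fixed support matrix factorization}. Given $A\in\R^{m\times n}$, $I\subseteq\intset{m}\times\intset{r}$ and $J\subseteq\intset{n}\times\intset{r}$, it reads
\begin{equation}\label{eq:fsmf}\tag{FSMF}
\begin{aligned}
&\underset{X\in\R^{m\times r},\,Y\in\R^{n\times r}}{\text{Minimize}} && L(X,Y)=\|A-XY^\top\|^2\\
&\text{Subject to:} && \supp(X)\subseteq I,\quad \supp(Y)\subseteq J .
\end{aligned}
\end{equation}
Le, Riccietti and Gribonval \cite{LRG} proved three main theorems on this problem, one for each notion in their title. The aim of this paper is to prove all three more simply. We assume only the NP-hardness of computing the independence number of a graph \cite{Karp} and textbook linear algebra.

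First, \eqref{eq:fsmf} is NP-hard at accuracy $2^{-12}(mn)^{-7}$ \cite[Theorem 2.4]{LRG}. The known proof is a reduction from rank-one matrix completion with noise. Most of the work lies in the hardness of that problem, which Gillis and Glineur \cite{GG} derive from maximum edge biclique by a penalty construction and a series of error estimates. We replace the whole chain by one exact formula, which needs no penalty parameter and no estimates.

Second, \eqref{eq:fsmf} is tractable on a family of supports that allows certain overlaps between the rank-one contributions \cite[Theorem 3.8]{LRG}. Third, on that family $L$ has no spurious local valley, whatever $A$ is \cite[Theorem 4.13]{LRG}. The known proof of the last result classifies the entries of the factors, tracks the resulting cross terms, lifts paths by induction on the number of blocks, and imports the unconstrained case from Venturi, Bandeira and Bruna \cite{VBB}. We correct the residual after moving the other variables, so the cross terms are never examined and no induction occurs. We also prove the unconstrained case.

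The later work we know of quotes these results rather than reproving them \cite{butterfly}. Our arguments reuse several known ideas, which are credited in each section. The contributions are the following.
\begin{itemize}
\item[1)] A direct proof of NP-hardness (Theorem~\ref{thm:hard}), with an accuracy whose exponent is optimal (Corollary~\ref{cor:gap}).
\item[2)] A decoupling lemma (Lemma~\ref{lem:decouple}), from which tractability is immediate (Theorem~\ref{thm:tract}).
\item[3)] A short proof that there is no spurious local valley (Theorem~\ref{thm:valley}). The result of \cite{LRG} on local minima follows by the same means (Theorem~\ref{thm:minima}).
\end{itemize}

\subsection{Notations}
We write $\intset{n}=\{1,\dots,n\}$, $\|\cdot\|$ for the Frobenius or Euclidean norm, $\Id_n$ for the identity matrix, and $U^\dagger$ for the pseudo-inverse of $U$. The submatrix of $A$ with rows in $R$ and columns in $C$ is $A_{R,C}$. For a set $\mS$ of positions, $A\odot\mS$ agrees with $A$ on $\mS$ and is zero elsewhere. A pair $(X,Y)$ is \emph{feasible} if it satisfies the constraints of \eqref{eq:fsmf}, and $L$ is regarded as a function on the vector space of feasible pairs. Such a pair has \emph{accuracy} $\epsilon$ if $L(X,Y)\le\inf L+\epsilon$. All paths are continuous.

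\section{NP-hardness from independent sets}

\begin{theorem}\label{thm:hard}
It is NP-hard to find a feasible pair with $L(X,Y)<\inf L+1$, even when $A=\Id_n$ and $r=n+1$. In particular, for $A\in[0,1]^{m\times n}$ it is NP-hard to solve \eqref{eq:fsmf} with accuracy $2^{-12}(mn)^{-7}$.
\end{theorem}

Let $G=(\intset{n},E)$ be a simple graph, and let $\alpha(G)$ be the largest size of an independent set.

\begin{definition}[Instance of a graph]\label{def:graph}
Take $A=\Id_n$ and $r=n+1$. The last columns of $X$ and $Y$, denoted $x$ and $y$, are unconstrained. For $j\le n$, column $j$ of $Y$ is supported on $\{j\}$, and column $j$ of $X$ is supported on the vertices $i\ne j$ that are not adjacent to $j$.
\end{definition}

For a feasible pair we thus have
\begin{equation}\label{eq:entries}
(XY^\top)_{i,j}=x_iy_j+X_{i,j}Y_{j,j},\qquad\text{with } X_{i,j}=0 \text{ if } i=j \text{ or } \{i,j\}\in E .
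\end{equation}

\begin{lemma}\label{lem:alpha}
For the instance of Definition~\ref{def:graph}, $\min L=n-\alpha(G)$.
\end{lemma}

\begin{proof}
Let $x=y$ be the indicator vector of a maximum independent set. Put $Y_{j,j}=1$, and $X_{i,j}=-x_ix_j$ at the allowed positions with $j\le n$. Then $XY^\top=\operatorname{diag}(x)$, so $L(X,Y)=n-\alpha(G)$.

Conversely, let $(X,Y)$ be feasible and put $p_i=|x_iy_i|$. Keep in $L$ only the diagonal entries and the two entries of each edge. By \eqref{eq:entries} and the inequality $(x_iy_j)^2+(x_jy_i)^2\ge2p_ip_j$,
\[
L(X,Y)\ \ge\ f(p):=\sum_{i=1}^n(1-p_i)^2+2\sum_{\{i,j\}\in E}p_ip_j .
\]
Suppose that $p_i,p_j>0$ for some edge $\{i,j\}$, and replace $(p_i,p_j)$ by $(p_i+t,p_j-t)$ with $-p_i\le t\le p_j$. The coefficient of $t^2$ in $f$ is $1+1-2=0$, so $f$ is affine in $t$. At one endpoint of the interval, $f$ is therefore no larger than before, while $p$ is still nonnegative and has smaller support. Repeat until the support of $p$ is independent. At least $n-\alpha(G)$ coordinates then vanish, and each contributes $1$ to $f$. Hence $L(X,Y)\ge n-\alpha(G)$.
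\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance is built from $G$ in polynomial time, and any feasible pair with $L(X,Y)<\min L+1$ gives $\alpha(G)=n-\lfloor L(X,Y)\rfloor$. Computing $\alpha(G)$ is NP-hard \cite{Karp}.
\end{proof}

\begin{remark}[Origin of the ingredients]
Using extra columns to free chosen entries is the device of \cite[Lemma 2.3]{LRG}. The partial matrix with ones on the diagonal and zeros on the edges is familiar from the hardness of completion at higher rank \cite{Peeters,HMRW}. The inequality on two opposite entries is used to build spurious minima or valleys in \cite{LRG,LSZ}, and the shift along an edge is the argument of Motzkin and Straus \cite{MS}. For other links between rank-one approximation and cliques or independent sets, see \cite{BG,YZLS}. We have not seen these ingredients combined as in Lemma~\ref{lem:alpha}.
\end{remark}

It is asked in \cite[Section 2]{LRG} whether the problem becomes easy at some coarser accuracy. For $A\in[0,1]^{m\times n}$, the zero pair has accuracy $mn$. No smaller exponent is achievable in polynomial time unless $\mathrm{P}=\mathrm{NP}$.

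\begin{corollary}\label{cor:gap}
For each fixed $\delta>0$, it is NP-hard to solve \eqref{eq:fsmf} with $A\in\{0,1\}^{m\times n}$ and accuracy $(mn)^{1-\delta}$.
\end{corollary}

\begin{proof}
Let $G$ have $n\ge2$ vertices, and put $k=n^{\lceil1/\delta\rceil}$. In Definition~\ref{def:graph}, stack $k$ copies of $I$ and $k$ copies of $J$, and replace $A$ by a $k\times k$ array of copies of $\Id_n$. The new factors are stacks of old feasible factors $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$, and the new loss is $\sum_{a,b}L(X_a,Y_b)$. Its minimum is $k^2(n-\alpha(G))$, so any accuracy below $k^2$ determines $\alpha(G)$. The new matrix has $(kn)^2$ entries, and $(kn)^{2(1-\delta)}<k^2$ because $(kn)^\delta>n$.
\end{proof}

\section{Tractable instances by decoupling}

We first recall the family of supports introduced in \cite{LRG}.

\begin{definition}[Rank-one supports, complete equivalence classes]
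For $k\in\intset{r}$, let $\mS_k=\{(i,j):(i,k)\in I,\ (j,k)\in J\}$. Columns with $\mS_k=\emptyset$ have no effect on $L$ and are discarded. Call $k$ and $l$ equivalent if $\mS_k=\mS_l$. A class $P$ with common support $R_P\times C_P$ is a \emph{complete equivalence class} (CEC) if $|P|\ge\min(|R_P|,|C_P|)$. Let $\mP$ be the set of CECs, let $T$ be their union, and let $\mS_T=\bigcup_{k\in T}\mS_k$.
\end{definition}

\begin{assumption}[Hypothesis of {\cite[Theorems 3.8 and 4.13]{LRG}}]\label{ass}
The sets $\mS_k\setminus\mS_T$, for $k\notin T$, are Cartesian products, and any two of them are equal or disjoint.
\end{assumption}

This holds in particular when any two of the $\mS_k$ are equal or disjoint, which is the setting of \cite[Theorems 3.3 and 4.12]{LRG}. Assumption~\ref{ass} is in force from now on.

Group the indices $k\notin T$ with $\mS_k\setminus\mS_T\ne\emptyset$ according to the value of this set. Let $\mQ$ be the set of groups, and let $R_Q\times C_Q$ be the rectangle of the group $Q$. For $K\in\mP\cup\mQ$, define the blocks
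\[
X^K=X_{R_K,K},\qquad Y^K=Y_{C_K,K}.
\]
They lie inside $I$ and $J$, and different $K$ use different columns. The blocks can therefore be varied freely and independently.

A position in $R_Q\times C_Q$ belongs to $\mS_k$ exactly when $k\in Q$. So $XY^\top$ equals $X^Q(Y^Q)^\top$ on this rectangle. Outside $\mS_T$ and these rectangles, $XY^\top$ vanishes. Let $c$ be the sum of the squared entries of $A$ at those remaining positions, and let $L_Q(U,V)=\|A_{R_Q,C_Q}-UV^\top\|^2$. Then
\begin{equation}\label{eq:split}
L=F\circ\pi,\qquad\text{where}\qquad
\begin{aligned}
\pi(X,Y)&=\big((A-XY^\top)\odot\mS_T,\ (X^Q,Y^Q)_{Q\in\mQ}\big),\\
F\big(B,(U_Q,V_Q)_{Q\in\mQ}\big)&=\|B\|^2+\sum_{Q\in\mQ}L_Q(U_Q,V_Q)+c .
\end{aligned}
\end{equation}
In $F$, the matrix $B$ ranges over all matrices supported in $\mS_T$, and the pairs $(U_Q,V_Q)$ are unconstrained. The terms of $F$ share no variable. The next lemma lets us work with $F$ in place of $L$.

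\begin{definition}[CEC-full-rank \cite{LRG}]
A feasible pair is \emph{CEC-full-rank} if, for every $P\in\mP$, at least one of $X^P$ and $Y^P$ has full row rank.
\end{definition}

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $z=(X,Y)$ be CEC-full-rank. There is a continuous map $\Phi$ from the domain of $F$ to the feasible pairs such that $\pi\circ\Phi=\mathrm{id}$ and $\Phi(\pi(z))=z$. In particular, $L\circ\Phi=F$.
\end{lemma}

\begin{proof}
Assign each position of $\mS_T$, once and for all, to one CEC whose rectangle contains it. Let $\xi=(B,(U_Q,V_Q)_Q)$ be given. Overwrite the blocks $(X^Q,Y^Q)$ of $z$ by $(U_Q,V_Q)$, call the result $(X',Y')$, and put
\[
D=(A-X'Y'^\top)\odot\mS_T-B .
\]
For $P\in\mP$, let $D_P\in\R^{R_P\times C_P}$ agree with $D$ at the positions assigned to $P$ and vanish elsewhere. If $X^P$ has full row rank, add $\big((X^P)^\dagger D_P\big)^\top$ to $Y^P$. Otherwise $Y^P$ has full row rank, and we add $D_P\big((Y^P)^\dagger\big)^\top$ to $X^P$. In both cases $X^P(Y^P)^\top$ increases by exactly $D_P$.

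Let $\Phi(\xi)$ be the pair obtained from $(X',Y')$ by making all these additions. Its product is $X'Y'^\top+D$, so its residual on $\mS_T$ is $B$, and $\pi(\Phi(\xi))=\xi$. The pseudo-inverses depend only on $z$, so $\Phi$ is polynomial in $\xi$. If $\xi=\pi(z)$, then $(X',Y')=z$ and $D=0$, so $\Phi(\xi)=z$.
\end{proof}

The pseudo-inverse correction of a single block also appears in \cite[Appendix C]{LRG}. Here it is applied to all blocks at once, and to the residual that is actually left after the other variables have moved.

Define the \emph{reduced instance} by the target $A-A\odot\mS_T$ and the supports $\bigcup_Q R_Q\times Q$ and $\bigcup_Q C_Q\times Q$. Its rank-one supports are pairwise equal or disjoint, and its loss is $\sum_QL_Q+c$. As in \cite{LRG}, an SVD counts as a polynomial-time operation.

\begin{theorem}[{\cite[Theorem 3.8]{LRG}}]\label{thm:tract}
Under Assumption~\ref{ass}, for every $A$, both \eqref{eq:fsmf} and the reduced instance attain the minimum value $\sum_Q\min L_Q+c$. A minimizer of either is converted into a minimizer of the other in polynomial time, and both problems are solvable in polynomial time.
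\end{theorem}

\begin{proof}
Each $L_Q$ is minimized by a truncated SVD (this classical fact is also reproved in Lemma~\ref{lem:full}). This solves the reduced instance, and $\min F=\sum_Q\min L_Q+c$.

Build a CEC-full-rank pair as follows: for each $P\in\mP$, set one block having at most $|P|$ rows to $[\,\Id\ \ 0\,]$, and set all other entries to zero. The corresponding map $\Phi$ is computable in polynomial time. From $L=F\circ\pi$ and $F=L\circ\Phi$ we get $\min L=\min F$, and $\pi$ and $\Phi$ send minimizers to minimizers. Finally, the minimizers of $F$ are those of the reduced instance, together with $B=0$.
\end{proof}

\section{The landscape on the tractable family}

\subsection{Spurious valleys and descent paths}

\begin{definition}[Spurious local valley \cite{VBB}, descent path]
A \emph{spurious local valley} of a function is a nonempty path-connected component of a sublevel set that contains no global minimizer. A \emph{descent path} is a path in the domain along which the function is non-increasing.
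\end{definition}

A descent path stays in every sublevel set that contains its starting point. So if every point is joined to a global minimizer by a descent path, there is no spurious local valley. This criterion, and the idea of first reaching full rank at constant product, are used in \cite{VBB,LSZ,LRG}.

\subsection{The full support case}

In this subsection, $M\in\R^{p\times q}$, $U\in\R^{p\times s}$ and $V\in\R^{q\times s}$ are arbitrary, and $\ell(U,V)=\|M-UV^\top\|^2$. The first lemma will serve both for the CECs and for the groups in $\mQ$.

\begin{lemma}[Normalization]\label{lem:normal}
Every pair $(U,V)$ is joined, by a path along which $UV^\top$ is constant, to a pair whose first factor has all its $\min(p,s)$ singular values equal to $1$.
\end{lemma}

\begin{proof}
Let $d=\min(p,s)$. Write an SVD $U=\sum_{k\le d}\sigma_ku_kw_k^\top$, where $w_1,\dots,w_s$ is an orthonormal basis of $\R^s$, and expand $V=\sum_{k\le s}v_kw_k^\top$. Then $UV^\top=\sum_{k\le d}u_k(\sigma_kv_k)^\top$. It suffices to move each $\sigma_k$ to $1$ while keeping $\sigma_kv_k$ fixed. If $\sigma_k>0$, rescale $v_k$ inversely to $\sigma_k$. If $\sigma_k=0$, first shrink $v_k$ to zero and then raise $\sigma_k$.
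\end{proof}

The second lemma is the case of \cite[Theorem 11]{VBB} that is needed here. As there, we reduce to an optimization over subspaces. We then close all principal angles to the leading eigenspace at once. This is the usual geodesic of the Grassmannian \cite{EAS}, along which the same objective is studied in \cite{EEM}. See \cite{LLT} for another recent treatment of the unconstrained case.

\begin{lemma}[Descent without constraints]\label{lem:full}
Every pair $(U,V)$ is joined to a global minimizer of $\ell$ by a descent path.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, we may assume that the singular values of $U$ equal $1$. Then $UU^\top$ is the orthogonal projector onto the range of $U$, so $M^\top U$ minimizes the convex function $\ell(U,\cdot)$. Move $V$ to $M^\top U$ along a segment. If $s\ge p$, then $UU^\top=\Id_p$ and the loss is now zero. Otherwise $U^\top U=\Id_s$, and for every such $U$,
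\[
\ell(U,M^\top U)=\|M\|^2-\|M^\top U\|^2 .
\]

Let $H\subseteq\R^p$ be spanned by $s$ leading orthonormal eigenvectors of $MM^\top$, and let $\Pi$ be the orthogonal projector onto $H$. Take an orthonormal eigenbasis $w_1,\dots,w_s$ of $U^\top\Pi U$. The vectors $Uw_k$ are orthonormal and their projections on $H$ are pairwise orthogonal. Hence their projections on $H^\perp$ are pairwise orthogonal too, and we can write
\[
Uw_k=\cos\theta_k\,a_k+\sin\theta_k\,b_k,\qquad 0\le\theta_k\le\pi/2 .
\]
Here $a_1,\dots,a_s$ is an orthonormal basis of $H$ (completed arbitrarily where $\cos\theta_k=0$). The $b_k\in H^\perp$ are pairwise orthogonal, of unit length if $\theta_k>0$ and zero otherwise.

For $t\in[0,1]$, define $U(t)$ by the same formula with $(1-t)\theta_k$ in place of $\theta_k$. It has orthonormal columns. Since $H$ is invariant under $MM^\top$, we have $M^\top a_k\perp M^\top b_k$. Expanding $\|M^\top U(t)\|^2=\sum_k\|M^\top U(t)w_k\|^2$ gives
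\begin{equation}\label{eq:rotate}
\ell\big(U(t),M^\top U(t)\big)=\|M-\Pi M\|^2+\sum_{k=1}^s\big(\|M^\top a_k\|^2-\|M^\top b_k\|^2\big)\sin^2\big((1-t)\theta_k\big).
\end{equation}
By the choice of $H$, $\|M^\top a_k\|\ge\|M^\top b_k\|$. So \eqref{eq:rotate} is non-increasing in $t$, and it ends at $\|M-\Pi M\|^2$. Every starting point descends to this same value, which is therefore the global minimum.
\end{proof}

\subsection{Fixed supports}

\begin{theorem}[{\cite[Theorem 4.13]{LRG}}]\label{thm:valley}
Under Assumption~\ref{ass}, for every $A$, each feasible pair is joined to a global minimizer of $L$ by a descent path. In particular, $L$ has no spurious local valley.
\end{theorem}

\begin{proof}
For each $P\in\mP$, one of the blocks $X^P$, $Y^P$ has at most $|P|$ rows. Apply Lemma~\ref{lem:normal} to the two blocks, with that one as the first factor. This leaves $XY^\top$ unchanged and leads to a CEC-full-rank pair $z$. Let $\Phi$ be the map of Lemma~\ref{lem:decouple} for $z$.

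Starting from $\pi(z)$, shrink $B$ linearly to zero and move each $(U_Q,V_Q)$ as in Lemma~\ref{lem:full}. This is a descent path for $F$ that ends at a global minimizer of $F$. Its image under $\Phi$ starts at $z$ and is a descent path for $L$, because $L\circ\Phi=F$. It ends at the value $\min F$, which is a lower bound for $L$ by \eqref{eq:split}.
\end{proof}

The same tools handle local minima.

\begin{theorem}[{\cite[Theorem 4.19]{LRG}}]\label{thm:minima}
Under Assumption~\ref{ass}, every CEC-full-rank local minimizer of $L$ is a global minimizer. Every feasible pair is joined to a CEC-full-rank pair by a feasible path on which $L$ is constant.
\end{theorem}

\begin{proof}
The second claim is the first step of the previous proof. Let $z$ be a CEC-full-rank local minimizer. Since $\Phi$ is continuous and $F=L\circ\Phi$, the point $\pi(z)$ is a local minimizer of $F$. So $B=0$ there, and each $(X^Q,Y^Q)$ is a local minimizer of $L_Q$. It remains to check the classical fact \cite{BH,ZSEW} that a local minimizer $(U,V)$ of $\ell$ is global.

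Suppose that $Uw=0$ for some $w\neq0$. We perturb along the kernel, as in \cite{LvB}. For all small $v$, the pair $(U,V+vw^\top)$ has the same product, so it is again a local minimizer. Stationarity in $U$ gives $(M-UV^\top)(V+vw^\top)=0$ for all small $v$, whence $M=UV^\top$.

Otherwise $U$ has full column rank. A change of variables $(U,V)\mapsto(UW,VW^{-\top})$ with $W$ invertible preserves $\ell$, so we may assume $U^\top U=\Id_s$. Stationarity in $V$ gives $V=M^\top U$. If $s=p$, the loss is zero. If $s<p$, the path in \eqref{eq:rotate} starts at $(U,V)$, and the loss along it is either strictly decreasing or constantly equal to $\min\ell$. Local minimality excludes the first case.
\end{proof}

\section{Conclusion}

The hardness of \eqref{eq:fsmf} follows from the formula $\min L=n-\alpha(G)$. Under Assumption~\ref{ass}, its tractability and its benign landscape follow from a continuous right inverse of $\pi$ through each CEC-full-rank pair, together with an explicit descent path for low-rank approximation. Apart from the improved accuracy in Theorem~\ref{thm:hard} and Corollary~\ref{cor:gap}, the theorems are those of \cite{LRG}. We have not revisited the strict saddle property for disjoint supports, or the examples of spurious valleys outside Assumption~\ref{ass}, which are also given there.

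\begin{thebibliography}{99}\small

\bibitem{BH} P.~Baldi and K.~Hornik, \emph{Neural networks and principal component analysis: learning from examples without local minima}, Neural Networks, 2 (1989), pp.~53--58.

\bibitem{BG} M.~T. Belachew and N.~Gillis, \emph{Solving the maximum clique problem with symmetric rank-one nonnegative matrix approximation}, arXiv:1505.07077.

\bibitem{EAS} A.~Edelman, T.~A. Arias, and S.~T. Smith, \emph{The geometry of algorithms with orthogonality constraints}, SIAM J. Matrix Anal. Appl., 20 (1998), pp.~303--353.

\bibitem{EEM} A.~El Hanchi, M.~Erdogdu, and C.~Maddison, \emph{A geometric analysis of PCA}, arXiv:2510.20978.

\bibitem{GG} N.~Gillis and F.~Glineur, \emph{Low-rank matrix approximation with weights or missing data is NP-hard}, SIAM J. Matrix Anal. Appl., 32 (2011), pp.~1149--1165.

\bibitem{HMRW} M.~Hardt, R.~Meka, P.~Raghavendra, and B.~Weitz, \emph{Computational limits for matrix completion}, COLT 2014; arXiv:1402.2331.

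\bibitem{Karp} R.~M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, pp.~85--103.

\bibitem{LvB} T.~Laurent and J.~von Brecht, \emph{Deep linear networks with arbitrary loss: all local minima are global}, ICML 2018.

\bibitem{LRG} Q.-T. Le, E.~Riccietti, and R.~Gribonval, \emph{Spurious valleys, NP-hardness, and tractability of sparse matrix factorization with fixed support}, SIAM J. Matrix Anal. Appl., 44 (2023); arXiv:2112.00386.

\bibitem{butterfly} Q.-T. Le, L.~Zheng, E.~Riccietti, and R.~Gribonval, \emph{Butterfly factorization with error guarantees}, arXiv:2411.04506.

\bibitem{LLT} A.~Lejay, L.~Lenotre, and S.~Toubra, \emph{The thalweg and the loss landscape of deep linear networks without Hessians}, arXiv:2611.26671.

\bibitem{LSZ} D.~Lin, R.~Sun, and Z.~Zhang, \emph{On the landscape of one-hidden-layer sparse networks and beyond}, arXiv:2009.07439.

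\bibitem{MS} T.~S. Motzkin and E.~G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math., 17 (1965), pp.~533--540.

\bibitem{Peeters} R.~Peeters, \emph{Orthogonal representations over finite fields and the chromatic number of graphs}, Combinatorica, 16 (1996), pp.~417--431.

\bibitem{VBB} L.~Venturi, A.~S. Bandeira, and J.~Bruna, \emph{Spurious valleys in one-hidden-layer neural network optimization landscapes}, J. Mach. Learn. Res., 20 (2019); arXiv:1802.06384.

\bibitem{YZLS} B.~Yalcin, H.~Zhang, J.~Lavaei, and S.~Sojoudi, \emph{Factorization approach for low-complexity matrix completion problems: exponential number of spurious solutions and failure of gradient methods}, AISTATS 2022; arXiv:2110.10279.

\bibitem{ZSEW} Z.~Zhu, D.~Soudry, Y.~C. Eldar, and M.~B. Wakin, \emph{The global optimization geometry of shallow linear neural networks}, arXiv:1805.04938.

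\end{thebibliography}

\end{document}
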